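Claude

*Autonomous unpublished manuscript*

УДК 517.984

# An inertia identity and the variational principle for self-adjoint operator matrices

## § 1. Introduction

**1.** Let $\mathfrak H=\mathfrak H_1\oplus\mathfrak H_2$ be a complex Hilbert space, and let

$$T^\circ=\begin{pmatrix}T^\circ_{11}&T^\circ_{12}\\ T^\circ_{21}&T^\circ_{22}\end{pmatrix}$$

be a symmetric operator matrix with dense domain $\operatorname{dom}T^\circ_{11}\oplus\operatorname{dom}T^\circ_{22}$. We assume that $T^\circ_{11}$ is bounded below and $T^\circ_{22}$ is bounded above. No relative bounds are imposed on the entries.

Kraus, Langer and Tretter [2] obtained variational principles for three classes of such matrices. Vladimirov [1] treated the general case. He constructed a self-adjoint *angular extension* $T^\bullet$ of $T^\circ$ and proved that its eigenvalues to the right of a suitable point $\zeta$ are given by

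$$\lambda_n=\inf\{\lambda>\zeta:\ \operatorname{ind}S(\lambda)>\operatorname{ind}S(\zeta)+n\}.\tag{1}$$

Here $S$ is the Schur complement and $\operatorname{ind}$ is the negative index of inertia. This note gives a simpler proof of that theorem under the same hypotheses. The precise statements are § 3.2.1 and § 4.3.1.

**2.** The proof in [1] studies the Courant–Fischer levels of $S(\lambda)$ as functions of $\lambda$. It shows that they are continuous, monotone and strictly decreasing at their zeros, and then counts the zeros. Continuing past an eigenvalue takes a finite-rank perturbation, the continuity of spectral projections and an induction.

The related results [2]–[5] also rest on min–max theory for the parameter-dependent Schur complement. In [3]–[5] a gap condition replaces the semiboundedness of $T^\circ_{11}$. Another approach [6], [7] compares $\mathfrak H_1$ with a spectral subspace, and needs extra assumptions on the domain or form domain of the self-adjoint operator.

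We keep $\zeta$ and $\lambda$ fixed and write down one bounded self-adjoint $2\times2$ matrix whose two Schur complements are

$$S(\lambda)\qquad\text{and}\qquad(\lambda-\zeta)^{-1}-(T^\bullet-\zeta)^{-1}.$$

The negative index of the second operator is the total multiplicity of the spectrum of $T^\bullet$ in $(\zeta,\lambda)$. Computing the index of the matrix in two ways therefore gives (1). No min–max levels or continuity arguments occur. Infinite indices are allowed, so multiple eigenvalues and the edge of the essential spectrum need no separate analysis.

The ingredients are known.

- The angular extension and the use of the Frobenius–Schur factorization are taken from [1]. The completed square (5) also appears in [5, § 2.1].
- The inertia formula (8) is Haynsworth's [8]. For operator versions and their connection with the Birman–Schwinger principle, see [9] and the block congruence in [10].
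- Identities (9) and (10) are analogues of the Weyl function identity and of Krein's resolvent formula in extension theory.
- Counting formulae resembling (11) are known for extensions of an operator with a gap [11] and for Dirichlet-to-Neumann maps [12], [13].

What is new, to my knowledge, is their combination into a direct proof of (1).

**3.** The representation theorem is proved in § 2, self-adjointness in § 3, and the variational principles in § 4. Two complements are given in § 5. Nothing is quoted from [1] without proof.

We use the Friedrichs extension, the spectral theorem and two textbook facts. First, a bounded operator is Fredholm if and only if it is invertible modulo compact operators. Second, for self-adjoint $P$ and real $\lambda$, the operator $P-\lambda$ is Fredholm if and only if $\lambda\notin\sigma_{\rm ess}(P)$, that is, $\lambda$ is a regular point or an isolated eigenvalue of finite multiplicity. Throughout, *invertible* means having a bounded, everywhere defined inverse.

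## § 2. The representation theorem

**1.** Let $I^+\colon\mathfrak D^+\to\mathfrak B$ and $I^-\colon\mathfrak B\to\mathfrak D^-$ be bounded injections of Banach spaces with dense ranges, and let $T\colon\mathfrak D^+\to\mathfrak D^-$ be bounded. For a bounded operator $C$ on $\mathfrak B$, in particular for a scalar, put

$$T^\bullet=(I^-)^{-1}T(I^+)^{-1},\qquad T(C)=T-I^-CI^+.$$

The equation $(T^\bullet-C)x=f$ says that $x=I^+u$ for some $u$ with $T(C)u=I^-f$. Hence

$$\ker(T^\bullet-C)=I^+\ker T(C),\tag{2}$$

and, whenever $T(C)$ is invertible,

$$(T^\bullet-C)^{-1}=I^+T(C)^{-1}I^-.\tag{3}$$

**1.1.** *Suppose that $T(A)$ is invertible for some bounded $A$. Then $T^\bullet$ is closed and densely defined. For every $\lambda\in\mathbb C$, the operator $T^\bullet-\lambda$ is invertible (respectively, Fredholm) if and only if $T(\lambda)$ is.*

Proof. By (3), the operator $R=(T^\bullet-A)^{-1}$ is bounded and has dense range. This gives the first assertion. With $X=T(A)^{-1}I^-$ and $Y=(\lambda-A)I^+$ we have

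$$T(\lambda)=T(A)(1-XY),\qquad (T^\bullet-\lambda)R=1-YX.$$

Since $R$ maps $\mathfrak B$ bijectively onto $\operatorname{dom}T^\bullet$, it remains to compare $1-XY$ with $1-YX$. This is Jacobson's lemma: if $Z$ inverts $1-XY$, exactly or modulo compact operators, then multiplying out shows that $1+YZX$ inverts $1-YX$ in the same sense. The converse follows by exchanging $X$ and $Y$. $\square$

## § 3. The angular extension

**1.** We recall the spaces used in [1]. Fix $\varkappa,\tau\in\mathbb R$ with $T^\circ_{11}-\varkappa\geqslant1$ and $\tau-T^\circ_{22}\geqslant1$, and put $A=\varkappa\oplus\tau$. Let $\mathfrak D_2$ be the completion of $\operatorname{dom}T^\circ_{22}$ in the norm

$$\|z\|^2_{\mathfrak D_2}=\langle(\tau-T^\circ_{22})z,z\rangle,$$

with embedding $I_2\colon\mathfrak D_2\to\mathfrak H_2$. The Friedrichs extension $T^\bullet_{22}$ of $T^\circ_{22}$ is defined by $(\tau-T^\bullet_{22})^{-1}=I_2I_2^*$. Let $\mathfrak D_1$ be the completion of $\operatorname{dom}T^\circ_{11}$ in the norm

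$$\|y\|^2_{\mathfrak D_1}=\langle(T^\circ_{11}-\varkappa)y,y\rangle+\langle(\tau-T^\bullet_{22})^{-1}T^\circ_{21}y,T^\circ_{21}y\rangle,\tag{4}$$

and let $I_1\colon\mathfrak D_1\to\mathfrak H_1$ be the continuous extension of the inclusion. Put $\mathfrak D=\mathfrak D_1\oplus\mathfrak D_2$ and $I=I_1\oplus I_2$.

We use the notation of § 2 with $\mathfrak B=\mathfrak H$, $\mathfrak D^\pm=\mathfrak D$, $I^+=I$ and $I^-=I^*$. In [1], $\mathfrak D^-$ is the dual of $\mathfrak D$. Identifying the two by the Riesz isomorphism changes neither $T^\bullet$ nor any quadratic form.

**2.** The first half of the theorem follows by completing a square.

**2.1.** *The operator $I^*T^\circ$, defined on $\operatorname{dom}T^\circ\subseteq\mathfrak D$, extends to a bounded self-adjoint operator $T$ on $\mathfrak D$, and $T(A)$ is invertible. The maps $I$ and $I^*$ are injective with dense ranges. The angular extension $T^\bullet=(I^*)^{-1}TI^{-1}$ is a self-adjoint extension of $T^\circ$.*

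Proof. Put $Ly=I_2^*T^\circ_{21}y$. The last term in (4) is $\|Ly\|^2_{\mathfrak D_2}$, so $L$ extends to a contraction $\mathfrak D_1\to\mathfrak D_2$. For $v=(y,z)\in\operatorname{dom}T^\circ$,

$$\begin{aligned}\langle(T^\circ-A)v,v\rangle&=\langle(T^\circ_{11}-\varkappa)y,y\rangle+2\operatorname{Re}\langle Ly,z\rangle_{\mathfrak D_2}-\|z\|^2_{\mathfrak D_2}\\&=\|y\|^2_{\mathfrak D_1}-\|z-Ly\|^2_{\mathfrak D_2}.\end{aligned}\tag{5}$$

The operators $U(y,z)=(y,z-Ly)$ and $J=1\oplus(-1)$ are bounded and invertible on $\mathfrak D$. By (5) and polarization, $T=U^*JU+I^*AI$ is the required extension, and $T(A)=U^*JU$ is invertible.

If $Iu=0$, then $\langle T(A)u,v\rangle_{\mathfrak D}=\langle Iu,(T^\circ-A)v\rangle=0$ for all $v\in\operatorname{dom}T^\circ$, whence $u=0$. Thus $I$ is injective. It has dense range, so $I^*$ is also injective with dense range.

The equality $Tv=I^*T^\circ v$ on $\operatorname{dom}T^\circ$ means that $T^\bullet$ extends $T^\circ$. By (3), $T^\bullet-A$ is the inverse of the bounded self-adjoint operator $I\,T(A)^{-1}I^*$. Hence $T^\bullet$ is self-adjoint. $\square$

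Write $T_{jk}\colon\mathfrak D_k\to\mathfrak D_j$ for the blocks of $T$, and put $T_{22}(\lambda)=T_{22}-\lambda I_2^*I_2$. By (5), $T_{22}(\tau)=-1$, so $(I_2^*)^{-1}T_{22}I_2^{-1}$ is the Friedrichs extension $T^\bullet_{22}$. The results of § 2 therefore apply both to $T$ and to $T_{22}$.

## § 4. Variational principles

**1.** For real $\lambda\in\varrho(T^\bullet_{22})$, the operator $B_\lambda=T_{22}(\lambda)^{-1}$ exists by § 2.1.1, and $I_2B_\lambda I_2^*=(T^\bullet_{22}-\lambda)^{-1}$. The Schur complement

$$S(\lambda)=T_{11}-\lambda I_1^*I_1-T_{12}B_\lambda T_{21}$$

is a bounded self-adjoint operator on $\mathfrak D_1$, and

$$T(\lambda)=W_\lambda^*\begin{pmatrix}S(\lambda)&0\\0&T_{22}(\lambda)\end{pmatrix}W_\lambda,\qquad W_\lambda=\begin{pmatrix}1&0\\B_\lambda T_{21}&1\end{pmatrix}.\tag{6}$$

Together with § 2.1.1, this gives

$$\begin{aligned}S(\lambda)\text{ is invertible}&\iff\lambda\in\varrho(T^\bullet),\\ S(\lambda)\text{ is Fredholm}&\iff\lambda\notin\sigma_{\rm ess}(T^\bullet).\end{aligned}\tag{7}$$

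For a bounded self-adjoint $P$, let $\operatorname{ind}P\in\{0,1,\dots,\infty\}$ be the supremum of the dimensions of subspaces on which $\langle Px,x\rangle<0$ for $x\ne0$. It is unchanged when $P$ is replaced by $W^*PW$ with $W$ bounded and invertible. By the spectral theorem it equals the rank of the spectral projection of $P$ for $(-\infty,0)$, so it is additive over orthogonal sums.

If $P,K$ are bounded, self-adjoint and invertible, and $G$ is bounded, then

$$\operatorname{ind}(P-G^*K^{-1}G)+\operatorname{ind}K=\operatorname{ind}P+\operatorname{ind}(K-GP^{-1}G^*).\tag{8}$$

Indeed, both sides equal the index of $\begin{pmatrix}P&G^*\\G&K\end{pmatrix}$. To see this, factorize the matrix as in (6), once with pivot $K$ and once with pivot $P$.

We write $N(\Delta)$ and $N_2(\Delta)$ for the ranks, possibly infinite, of the spectral projections of $T^\bullet$ and $T^\bullet_{22}$ for an interval $\Delta$.

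**2.** Fix real points $\zeta<\lambda$ of $\varrho(T^\bullet_{22})$ and put $\delta=\lambda-\zeta$. The function

$$\varphi(t)=\frac1\delta-\frac1{t-\zeta}=\frac{t-\lambda}{\delta\,(t-\zeta)}$$

is negative exactly on $(\zeta,\lambda)$, and $1/\varphi(t)=\delta+\delta^2/(t-\lambda)$. Define $K\colon\mathfrak H\to\mathfrak H$ and $G\colon\mathfrak D_1\to\mathfrak H$ by

$$K=\delta^{-1}\oplus\varphi(T^\bullet_{22}),\qquad Gy=(I_1y,\,-I_2B_\zeta T_{21}y).$$

Both are bounded. The operator $K$ is self-adjoint and invertible, and $\operatorname{ind}K=N_2([\zeta,\lambda))$.

**2.1.** *We have*

$$S(\zeta)-G^*K^{-1}G=S(\lambda).\tag{9}$$

*If $\zeta\in\varrho(T^\bullet)$, then also*

$$K-GS(\zeta)^{-1}G^*=\varphi(T^\bullet).\tag{10}$$

Proof. Substitute $B_\lambda=B_\zeta+\delta B_\lambda I_2^*I_2B_\zeta$ into the right side of $B_\lambda-B_\zeta=\delta B_\zeta I_2^*I_2B_\lambda$. This gives

$$B_\lambda-B_\zeta=B_\zeta I_2^*\,(\delta+\delta^2I_2B_\lambda I_2^*)\,I_2B_\zeta=B_\zeta I_2^*\,\varphi(T^\bullet_{22})^{-1}I_2B_\zeta.$$

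Therefore

$$S(\zeta)-S(\lambda)=\delta I_1^*I_1+T_{12}(B_\lambda-B_\zeta)T_{21}=G^*K^{-1}G.$$

Now let $\zeta\in\varrho(T^\bullet)$, so that $S(\zeta)$ is invertible by (7). Invert (6) at $\zeta$ and use (3). Since $IW_\zeta^{-1}(y,z)=Gy+(0,I_2z)$, we obtain

$$(T^\bullet-\zeta)^{-1}=GS(\zeta)^{-1}G^*+\bigl(0\oplus(T^\bullet_{22}-\zeta)^{-1}\bigr).$$

Subtracting both sides from $\delta^{-1}$ gives (10). $\square$

**2.2.** *If $\zeta<\lambda$ belong to $\varrho(T^\bullet_{22})$ and $\zeta\notin\sigma_{\rm ess}(T^\bullet)$, then*

$$\operatorname{ind}S(\lambda)+N_2([\zeta,\lambda))=\operatorname{ind}S(\zeta)+N([\zeta,\lambda)).\tag{11}$$

Proof. For $\zeta\in\varrho(T^\bullet)$ this is (8) with $P=S(\zeta)$, by (9), (10) and the equality $\operatorname{ind}\varphi(T^\bullet)=N([\zeta,\lambda))$.

If $\zeta$ is an isolated eigenvalue, choose $\mu<\zeta$ with $[\mu,\zeta)\subseteq\varrho(T^\bullet)\cap\varrho(T^\bullet_{22})$. The case already proved, applied to the pair $\mu,\zeta$, gives $\operatorname{ind}S(\zeta)=\operatorname{ind}S(\mu)$. Applied to the pair $\mu,\lambda$, it then gives (11). $\square$

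**3.** We can now prove the second half of the theorem. Let $\zeta\in\varrho(T^\bullet)$ be real, with $[\zeta,+\infty)\subseteq\varrho(T^\bullet_{22})$. Put

$$\lambda_e=\inf\bigl(\sigma_{\rm ess}(T^\bullet)\cap(\zeta,+\infty)\bigr),\qquad\inf\varnothing=+\infty.$$

Let $\lambda_0\leqslant\lambda_1\leqslant\dots$ be the eigenvalues of $T^\bullet$ in $(\zeta,\lambda_e)$, repeated according to multiplicity. If this list is finite, continue it with the value $\lambda_e$.

**3.1.** *If $\operatorname{ind}S(\zeta)<\infty$, then for every $n\geqslant0$*

$$\lambda_n=\inf\{\lambda>\zeta:\ \operatorname{ind}S(\lambda)>\operatorname{ind}S(\zeta)+n\}.$$

Proof. Here $N_2([\zeta,\lambda))=0$. By (11), the inequality in braces is equivalent to $N([\zeta,\lambda))>n$. By the spectral theorem, this holds exactly when $\lambda>\lambda_n$. $\square$

**4.** Identity (11) also gives the local principles of [1], which hold in any spectral gap of $T^\bullet_{22}$. Call a bounded self-adjoint operator *essentially positive* if it is a compact perturbation of a uniformly positive operator. This means that its essential spectrum lies in $(0,+\infty)$, or equivalently that it is Fredholm and its negative index is finite.

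**4.1.** *Let $\zeta<\lambda$ and $[\zeta,\lambda]\subseteq\varrho(T^\bullet_{22})$. Then $S(\lambda)$ is essentially positive if and only if $S(\zeta)$ is essentially positive and $[\zeta,\lambda]\cap\sigma_{\rm ess}(T^\bullet)=\varnothing$. In that case*

$$N([\zeta,\lambda))=\operatorname{ind}S(\lambda)-\operatorname{ind}S(\zeta).$$

Proof. Suppose that $S(\lambda)$ is essentially positive, and let $\mu\in[\zeta,\lambda)$. The operator $K$ for the pair $\mu,\lambda$ is positive, so (9) gives $S(\mu)\geqslant S(\lambda)$. Thus $S$ is essentially positive throughout $[\zeta,\lambda]$. By (7), this segment contains no essential spectrum of $T^\bullet$.

Conversely, the two conditions make the right side of (11) finite, so $\operatorname{ind}S(\lambda)<\infty$. By (7), $S(\lambda)$ is also Fredholm. The counting formula is (11). $\square$

**4.2.** *Let $\zeta<\lambda$ and $[\zeta,\lambda]\subseteq\varrho(T^\bullet_{22})$. Then $-S(\zeta)$ is essentially positive if and only if $-S(\lambda)$ is essentially positive and $[\zeta,\lambda]\cap\sigma_{\rm ess}(T^\bullet)=\varnothing$. In that case*

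$$N((\zeta,\lambda])=\operatorname{ind}[-S(\zeta)]-\operatorname{ind}[-S(\lambda)].$$

Proof. The only properties of $T$ used in this section are that it is bounded and self-adjoint and that $T(A)$ and $T_{22}(\tau)$ are invertible. They persist when $T,A,\tau$ are replaced by $-T,-A,-\tau$. This replacement turns $S(\mu)$ into $-S(-\mu)$. Apply 4.1 on $[-\lambda,-\zeta]$. $\square$

**5.** In the numbering of the arXiv text of [1], the statements recovered are as follows.

| In [1] | Here |
|---|---|
| § 2.1.1–2.1.4 (representation) | (2), (3) and § 2.1.1 |
| § 3.2.1–3.2.2 (angular extension) | § 3.2.1, with (2) and § 2.1.1 |
| § 4.2.1–4.2.2 and § 4.3.1–4.3.4 (local principles) | § 4.4.1 and § 4.4.2 |
| § 4.4.1 (variational principle) | § 4.3.1 |

In the last statement, [1] writes the open half-line $(\zeta,+\infty)$. It also uses $S(\zeta)$, which is defined only for $\zeta\in\varrho(T^\bullet_{22})$, so the hypotheses agree with ours. If $T^\circ$ is essentially self-adjoint, as in [2], then § 3.2.1 shows that $T^\bullet$ is its closure. The supplementary results of [1, § 5.2] on nonlinear operator functions are not treated here.

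## § 5. Additional remarks

**1.** Formula (1) is equivalent to a min–max principle on the original domain, of the kind studied in [3]–[5].

**1.1.** *Under the hypotheses of § 4.3.1, put $m=\operatorname{ind}S(\zeta)+n+1$. Then*

$$\lambda_n=\inf_{\substack{V\subseteq\operatorname{dom}T^\circ_{11}\\ \dim V=m}}\ \ \sup_{0\ne v\in V\oplus\operatorname{dom}T^\circ_{22}}\frac{\langle T^\circ v,v\rangle}{\|v\|_{\mathfrak H}^2}.$$

Proof. Denote the right side by $\mu$, and let $\lambda\geqslant\zeta$. Since $T^\bullet_{22}\leqslant\zeta$, we have $T_{22}(\lambda)\leqslant0$. By (6) and density, for $y\in\operatorname{dom}T^\circ_{11}$,

$$\langle S(\lambda)y,y\rangle_{\mathfrak D_1}=\sup_{z\in\operatorname{dom}T^\circ_{22}}\langle(T^\circ-\lambda)(y,z),(y,z)\rangle.$$

If $\lambda>\mu$, this is at most $-\varepsilon\|y\|^2_{\mathfrak H_1}$ on some admissible $V$, with $\varepsilon>0$. Hence $\operatorname{ind}S(\lambda)\geqslant m$. As $\operatorname{ind}S(\zeta)<m$, it follows that $\mu\geqslant\zeta$.

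Conversely, if $\operatorname{ind}S(\lambda)\geqslant m$, then by density $S(\lambda)$ is negative definite on some admissible $V$, so $\mu\leqslant\lambda$. Now (1) gives $\mu=\lambda_n$. $\square$

**2.** The proof also covers the variant in [1, § 5.1], where $T^\circ_{11}$ need not be semibounded. There the right side of (4) is assumed uniformly definite in $\mathfrak H_1$, of either sign, its modulus defines the squared norm of $\mathfrak D_1$, and $T$ is assumed bounded. Then $L=T_{21}$ is bounded, and (5) holds with $\pm\|y\|^2_{\mathfrak D_1}$ in place of $\|y\|^2_{\mathfrak D_1}$. One takes $J=(\pm1)\oplus(-1)$, and the rest of the argument is unchanged.

## References

[1] A. A. Vladimirov. *Representation theorems and variational principles for self-adjoint operator matrices* // Mat. Zametki. 2017. V. 101, No. 4. P. 516–530. arXiv:1403.2253.

[2] M. Kraus, M. Langer, C. Tretter. *Variational principles and eigenvalue estimates for unbounded block operator matrices and applications* // J. Comput. Appl. Math. 2004. V. 171. P. 311–334.

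[3] J. Dolbeault, M. J. Esteban, E. Séré. *On the eigenvalues of operators with gaps. Application to Dirac operators* // J. Funct. Anal. 2000. V. 174. P. 208–226. Corrigendum: arXiv:2206.06327.

[4] L. Schimmer, J. P. Solovej, S. Tokus. *Friedrichs extension and min-max principle for operators with a gap*. arXiv:1806.05206.

[5] J. Dolbeault, M. J. Esteban, E. Séré. *Distinguished self-adjoint extension and eigenvalues of operators with gaps. Application to Dirac–Coulomb operators*. arXiv:2206.11679.

[6] M. Griesemer, H. Siedentop. *A minimax principle for the eigenvalues in spectral gaps* // J. London Math. Soc. 1999. V. 60. P. 490–500.

[7] A. Seelmann. *On a minimax principle in spectral gaps*. arXiv:2008.02489.

[8] E. V. Haynsworth. *Determination of the inertia of a partitioned Hermitian matrix* // Linear Algebra Appl. 1968. V. 1. P. 73–81.

[9] G. Berkolaiko, P. Kuchment. *Spectral shift via "lateral" perturbation*. arXiv:2011.11142.

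[10] A. Pushnitski. *Operator theoretic methods for the eigenvalue counting function in spectral gaps*. arXiv:0809.4365.

[11] V. A. Derkach, M. M. Malamud. *Generalized resolvents and the boundary value problems for Hermitian operators with gaps* // J. Funct. Anal. 1991. V. 95. P. 1–95.

[12] L. Friedlander. *Some inequalities between Dirichlet and Neumann eigenvalues* // Arch. Rational Mech. Anal. 1991. V. 116. P. 153–160.

[13] Y. Safarov. *On the comparison of the Dirichlet and Neumann counting functions*. arXiv:0812.2554.
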